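\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{cla}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newenvironment{claimproof}{\par\noindent\textit{Proof.}}{\hfill$\Diamond$\par\medskip}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MSTC}{\textsc{Multi-STC}}
\newcommand{\VL}{\textsc{VL-Multi-STC}}
\newcommand{\EC}{\textsc{Edge Coloring}}
\newcommand{\MS}{\textsc{Matrix-SAT}}
\newcommand{\proofparagraph}[1]{\par\smallskip\textit{#1}}

\title{Lists or Triangles: What Makes Triadic Closure\\ with Edge Colors Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \MSTC{} one has to give all but $k$ edges of an $n$-vertex graph one of $c$ colors so that no induced $P_3$ is monochromatic. Bulteau et al.\ proved a lower bound with quadratic exponent for a variant with vertex lists and $\Theta(n^2)$ colors, and asked whether \MSTC{} itself can be solved in $2^{\Oh(n)}$ time. We remove the lists and fix the number of colors: for every $c\ge1$, \textsc{3-SAT} instances of size $N$ reduce to \MSTC{} on $\Oh(\sqrt{N\log N})$ vertices, with $k=0$ if $c\ge5$. Under the Satisfiability Hypothesis this excludes time $2^{\Oh(n^{2-\eps})}$ for all $\eps>0$, already for \textsc{Strong Triadic Closure}. With vertex lists, we show that $\Oh(\sqrt N)$ vertices suffice even for bipartite graphs. We then prove that one cannot dispense with both lists and triangles: \MSTC{} on triangle-free graphs, and \EC{} on all simple graphs, can be solved in $2^{\Oh(n^{2-\eps})}$ time for some constant $\eps>0$.
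\end{abstract}

\section{Introduction}

Two close friends of the same person tend to know each other. Sintos and Tsaparas~\cite{ST14} turned this principle of Granovetter~\cite{Gra73} into a method for inferring the strong ties of a social network. When ties come in several kinds, such as family and work, the principle is imposed on each kind separately.

\begin{definition}
An \emph{STC-labeling} of a graph declares each edge \emph{weak} or gives it one of the \emph{strong} colors $1,\dots,c$, such that the two edges of an induced $P_3$ never have the same strong color.
\end{definition}

\begin{quote}
\textsc{Multi Strong Triadic Closure} (\MSTC)\\
\textbf{Input}: A graph $G=(V,E)$ and integers $c$ and $k$.\\
\textbf{Question}: Does $G$ have an STC-labeling with $c$ strong colors and at most $k$ weak edges?
\end{quote}

The case $c=1$ is \textsc{Strong Triadic Closure} (STC). In the vertex-list variant \VL, each vertex $v$ has a list $\Lambda(v)$, and a strong edge $uv$ must take its color from $\Lambda(u)\cap\Lambda(v)$. In a triangle-free graph the condition on a strong color class is just that it is a matching. There, \MSTC{} with $k=0$ is \EC.

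All these problems can be solved in $2^{\Oh(n^2)}$ time on $n$-vertex graphs, up to a factor polynomial in the input size~\cite{BGKS}. We study when the square in the exponent is necessary.

\paragraph{Related Work.}
Bulteau, Grüttemeier, Komusiewicz, and Sorge~\cite[Theorem~2]{BGKS} reduced \textsc{3-SAT} instances of size $N$ to \VL{} with $k=0$ on $\Oh(\sqrt N)$ vertices. This excludes time $2^{o(n^2)}$ under the Exponential Time Hypothesis (ETH). Their instances use lists, $\Theta(N)$ colors, and large cliques. Their main open question is whether \MSTC{} can be solved in $2^{\Oh(n)}$ time, even for $k=0$. They also ask whether their bound holds for \EC{} with vertex lists. For edge lists, it is due to Kowalik and Socała~\cite{KS18}. Parameterized results on the list-free problems can be found in~\cite{GK20,GKM20}.

ETH has recently been reported to be false~\cite{Ope26}. The new algorithms save only a power of the logarithm in the exponent, so they are consistent with the Satisfiability Hypothesis (SH) of Stearns and Hunt~\cite{SH90}; see~\cite{MIT26}. We therefore state our hardness results as unconditional reductions and draw conclusions under SH.

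\EC{} on graphs with $m$ edges can be solved in $2^mn^{\Oh(1)}$ time~\cite{BHK09}. The existence of a $2^{o(n^2)}$-time algorithm is listed as an open problem in~\cite{KS18} and, in July 2026, by Kulikov and Mihajlin~\cite{KM26}. Chen, Folz, and Shan~\cite{CFS26} obtain polynomial time when the maximum degree is at least about $n/4$. Ferber and Jain~\cite{FJ18} edge-color regular pseudorandom graphs by splitting off regular bipartite subgraphs, and Ferber et al.~\cite{FFMYZ} study such decompositions in their own right.

\paragraph{Our Results.}
Table~\ref{tab} gives an overview. First, we reduce \textsc{3-SAT} to \MSTC{} on $\Oh(\sqrt{N\log N})$ vertices for every fixed $c\ge1$, and with $k=0$ for every fixed $c\ge5$. Under SH, the exponent $2$ is thus optimal for every number of colors, and the main question of~\cite{BGKS} has a negative answer. The adjacency matrices of our graphs have $\Oh(N\log N)$ bits, as does the formula. Any asymptotically smaller list-free graph would therefore compress \textsc{3-SAT}; see~\cite{BCKM26} for this barrier.

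Second, we reduce \textsc{3-SAT} to \VL{} with $k=0$ on \emph{bipartite} graphs with $\Oh(\sqrt N)$ vertices. This answers the second question and contains the quadratic lower bounds of both~\cite{BGKS} and~\cite{KS18}.

The natural common strengthening would be a lower bound for triangle-free graphs without lists. Our third result refutes it. We show that every $c$-edge-colorable graph splits into $\Oh(n^{1-\eps_0})$ bipartite graphs whose maximum degrees sum to at most $c$, where $\eps_0=10^{-7}$. No pseudorandomness or degree condition is needed. This yields a deterministic $2^{\Oh(n^{2-\eps_0}\log n)}$-time algorithm, which also solves \EC{} on arbitrary simple graphs.

\begin{table}[t]
\caption{Running times on $n$-vertex graphs. ``Hard'' means that SH excludes time $2^{\Oh(n^{2-\eps})}$ for every $\eps>0$.}\label{tab}
\centering
\begin{tabular}{lll}
\toprule
 & General graphs & Triangle-free graphs\\
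\midrule
Vertex lists & hard for $k=0$~\cite{BGKS} & hard for $k=0$ (Theorem~\ref{thm:bip})\\
\midrule
No lists & hard for each $c\ge1$ (Theorem~\ref{thm:allc}) & $2^{\Oh(n^{2-\eps_0}\log n)}$ (Theorem~\ref{thm:alg})\\
 & hard for $k=0$ and each $c\ge5$ (Theorem~\ref{thm:kzero}) & \\
\bottomrule
\end{tabular}
\end{table}

Section~\ref{sec:prelim} collects the tools we use. The reductions are in Section~\ref{sec:hard}. The decomposition theorem and the algorithm are in Section~\ref{sec:alg}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
Graphs are simple unless called multigraphs. We write $[t]=\{1,\dots,t\}$, and $a\pm b$ denotes a number in $[a-b,a+b]$. Two edges \emph{conflict} if they form an induced $P_3$. Thus an edge set is conflict-free if and only if, for every vertex, its neighbors along that set form a clique.

\paragraph{Satisfiability.}
The size $N$ of a formula is its number of variables plus its number of clauses. SH is equivalent to the statement that \textsc{3-SAT} has no $2^{\Oh(N^{1-\eps})}$-time algorithm for any $\eps>0$~\cite[Lemma~2.1]{MIT26}. At the cost of a constant factor in $N$, we assume that every clause has three distinct variables and every variable occurs at most four times~\cite{Tov84}. All reductions are polynomial-time many-one reductions.

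Circuits have fan-in two, and their size counts inputs and gates. Valiant~\cite{Val76} constructs in polynomial time a \emph{universal circuit} of size $\Oh(s\log s)$. It simulates any given circuit of size at most $s$ once some additional inputs are fixed, and their values can be computed in polynomial time.

\paragraph{Combinatorial and Probabilistic Tools.}
By K\H{o}nig's theorem, a bipartite graph of maximum degree $d$ is $d$-edge-colorable. By the sunflower lemma~\cite{ER60}, among more than $s!(g-1)^s$ sets of size $s$ there are $g$ whose pairwise intersections all coincide.

We use two standard concentration bounds~\cite{McD89}. If $X$ is a function of independent variables and the $i$th variable can change it by at most $b_i$, then
\begin{equation}\label{eq:mcd}
\Pr(|X-\mathbb EX|\ge\lambda)\le2\exp\bigl(-2\lambda^2/\textstyle\sum_ib_i^2\bigr).
\end{equation}
If $X$ is a sum of independent variables in $[0,b]$, the Chernoff bounds give $\Pr(X\le\mathbb EX/2)\le e^{-\mathbb EX/(8b)}$ and $\Pr(X\ge2\mu)\le e^{-\mu/(3b)}$ for all $\mu\ge\mathbb EX$.

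\section{Hardness Results}\label{sec:hard}

\subsection{An Intermediate Problem}

As in~\cite{BGKS}, we store truth values on the edges between two cliques. With a constant number of colors, the color of an edge can no longer name its variable. Instead, every vertex of the two cliques will evaluate a circuit on its incident edges. All vertices of one clique share a single copy of this circuit.

\begin{quote}
\MS\\
\textbf{Input}: A circuit $\Phi(x,y)$ with $x\in\{0,1\}^q$, and values $y^1,\dots,y^q,\tilde y^1,\dots,\tilde y^q$ for the vector $y$.\\
\textbf{Question}: Is there a binary $q\times q$ matrix whose $i$th row is accepted by $\Phi(\cdot,y^i)$ and whose $j$th column is accepted by $\Phi(\cdot,\tilde y^j)$, for all $i,j$?
\end{quote}

\begin{lemma}\label{lem:matrix}
\textsc{3-SAT} reduces to \MS{} with $q=\Oh(\sqrt{N\log N})$ and $\Phi$ of size $\Oh(q)$.
\end{lemma}

\begin{proof}
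Let $N$ be large. Set $\ell=\lceil\log_2N\rceil$, $b=\lceil20\sqrt{N/\ell}\,\rceil$, $q=b\ell$, and $h=\lceil2N/q\rceil\le b/100$. Divide the rows into $b$ blocks of size $\ell$, and likewise the columns.

Assign the variables to rows, at most $h$ per row, so that variables of a common clause lie in different blocks. This can be done greedily, since at most $q/2+8\ell<q$ rows are excluded in each step.

Next assign the clauses to columns, at most $h$ per column. When a clause is assigned, \emph{mark} the three cells of its column in the rows of its variables. We maintain that each row has at most one mark in each column block and each column at most one mark in each row block. Since a row has at most $4h$ marks, each of these two requirements excludes at most $12h\ell$ columns. At most $q/2$ columns are full, so a column is always available.

Occurrences of variables now correspond bijectively to marked cells. Require of each row that marked cells of the same variable are equal, and of each column that its marked cells satisfy its clauses. A matrix meets these requirements if and only if its marked cells describe a satisfying assignment.

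The first $q$ bits of $y$ indicate the marked positions. For each block, $\Phi$ computes the disjunction of $x_t\wedge y_t$ over the positions $t$ of that block. This takes $\Oh(q)$ gates and extracts all marked entries into $b$ bits. The requirement on these bits is a circuit of size $\Oh(b)$. We check it with a universal circuit of size $\Oh(b\log b)=\Oh(q)$, controlled by the rest of $y$.
\end{proof}

\subsection{Every Fixed Number of Colors}

We work with positive integer vertex weights $\omega$, give an edge $uv$ the weight $\omega(u)\omega(v)$, and maximize the weight of the strong edges. Weights can be removed by a known twin argument (cf.~\cite{KP17}), as follows.

Replace each vertex $v$ by a clique of $\omega(v)$ twins. Edges inside such a clique have no conflicts and can all be strong. Given a labeling, pick in one clique a vertex with the most strong edges leaving the clique, and copy its labels to its twins. This creates no violation, does not decrease the number of strong edges, and keeps previously treated cliques uniform. Hence the unweighted optimum is the weighted optimum plus $\sum_v\binom{\omega(v)}2$.

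The next lemma lets us choose which edges count.

\begin{lemma}\label{lem:layers}
Fix $c$ and $t$. Let $G_0$ be a graph of total vertex weight $W$ that is partitioned into $t$ cliques, called \emph{layers}. Let some pairs of completely joined layers be declared \emph{active}, together with the edges between them. Let $\mu$ be the maximum weight of a conflict-free set of active edges. One can compute in polynomial time a number $\kappa$ and a graph of total vertex weight $\Oh(W)$ whose optimum with $c$ strong colors is $\kappa+\mu$.
\end{lemma}

\begin{proof}
Let $M=4tW$. For each layer $X$ add an induced path $p_1p_2p_3p_4$ with weights $2M,3M,3M,2M$. Join $X$ to all four vertices, and join every layer that forms an active pair with $X$ to $p_2$ and $p_3$. Call the result $G_1$, and regard each path vertex as a further layer.

\begin{cla}\label{cla:guard}
The maximum weight of a conflict-free set of edges between distinct layers of $G_1$ is $12tM^2+6MW+\mu$. Some optimal set stays conflict-free when all edges inside layers are added.
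\end{cla}

\begin{claimproof}
Let $S$ be optimal. On each path, $S$ is a matching. It has weight $12M^2$ if it is $\{p_1p_2,p_3p_4\}$ and at most $9M^2$ otherwise. All edges outside the paths together weigh at most $10tMW+W^2<3M^2$. Hence $S$ contains $p_1p_2$ and $p_3p_4$ on every path.

Consequently, $S$ joins a vertex $v\in X$ to no path other than that of $X$. Its $S$-neighbors on this path weigh $6M$ if they are $p_2$ and $p_3$, and at most $5M$ otherwise. In the latter case, replace all edges of $S$ at $v$ by $vp_2$ and $vp_3$. This creates no conflict and gains at least $\omega(v)(M-W)>0$. So $vp_2\in S$. All other $S$-neighbors of $v$ are then adjacent to $p_2$, which means that $S$ uses only active edges of $G_0$. This proves the upper bound.

Conversely, take an optimal set of active edges, and add all edges $p_1p_2$, $p_3p_4$, $vp_2$, $vp_3$ as above and all edges inside layers. The chosen neighbors of each vertex form a clique, because active pairs are completely joined.
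\end{claimproof}

Finally, give each layer of $G_1$ its own $c-1$ new vertices, adjacent to exactly that layer and each heavier than all vertices of $G_1$ together. In an optimal labeling all new edges are strong. Indeed, if a new edge at a vertex $v$ of $G_1$ is weak, take a color not used on the new edges at $v$, remove it from all edges at $v$, and give it to this edge. This increases the weight.

The new edges at $v$ thus use $c-1$ distinct colors, and all strong edges from $v$ to other layers have the remaining color. Hence the strong edges between layers form a conflict-free set. Conversely, we may use color $1$ for the enlarged set of Claim~\ref{cla:guard} and colors $2,\dots,c$ for the new edges. So we let $\kappa$ be $12tM^2+6MW$ plus the weight of the new edges and of the edges inside layers.
\end{proof}

\begin{theorem}\label{thm:allc}
For every fixed $c\ge1$, \textsc{3-SAT} reduces to \MSTC{} with $c$ strong colors on $\Oh(\sqrt{N\log N})$ vertices.
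\end{theorem}

\begin{proof}
Take the \MS{} instance of Lemma~\ref{lem:matrix}. In Lemma~\ref{lem:layers} all vertices of a layer face the same constraints, whereas row $i$ must use its own vector $y^i$. We first let each row guess its index and force the guess to be right.

\proofparagraph{Identifying Rows and Columns.}
Introduce six \emph{groups} $A,A',A'',B,B',B''$, each of $q$ numbered \emph{agents}. The pairs $AB$, $AA'$, $AA''$, $BB'$, and $BB''$ are \emph{linked}. Each group $X$ receives a CNF formula $\psi_X$ whose variables include a \emph{port} $x_b$ for every agent $b$ of a group linked to $X$. A \emph{solution} gives each agent a satisfying assignment of the formula of its group such that, for agents $a,b$ in linked groups, the value of $x_b$ at $a$ equals the value of $x_a$ at $b$.

In $\psi_A$, write $x$, $u$, and $v$ for the vectors of ports to $B$, $A'$, and $A''$. Its \emph{basic clauses} say that exactly one $u_p$ is true, that $v_j=u_1\vee\dots\vee u_j$ for all $j$, and that $\Phi(x,y)=1$. With auxiliary variables, this takes $\Oh(q)$ clauses of at most three literals. Its \emph{table clauses} say that $u_p$ implies $y=y^p$. Each of them consists of $\neg u_p$ and one literal of $y$. The formula $\psi_B$ is defined in the same way from the vectors $\tilde y^p$. The formulas of $A'$ and $B'$ say that some port is true. Those of $A''$ and $B''$ say that the true ports form an initial segment. These four formulas have $\Oh(q)$ basic clauses and no table clauses.

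Suppose that, in a solution, the $i$th agent of $A$ sets $u_{\pi(i)}$ to true. The agents of $A'$ force $\pi$ to be surjective. The agents of $A''$ force each set $\{i:\pi(i)\le j\}$ to be an initial segment. Hence $\pi$ is the identity, and the identity does satisfy these constraints. The same holds for $B$. A solution therefore exists if and only if the \MS{} instance is a yes-instance.

\proofparagraph{The Graph.}
The agents are vertices of weight $2$. For each group $X$, create a set $R_X$ of vertices of weight $1$. It contains both literals of each variable of $\psi_X$, one vertex for each occurrence of a literal in a basic clause, and a vertex $e_b$ for each port $x_b$. The graph $G_0$ is complete except for the following non-edges, for each $X$:
\begin{itemize}
\item complementary literals, and two literals whose negations form a table clause;
\item two occurrences in the same clause, and an occurrence together with the negation of its literal;
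\item the pairs $\{b,\neg x_b\}$, $\{b,e_b\}$, and $\{e_b,x_b\}$ for each port $x_b$.
\end{itemize}
Each group is a layer. Each $R_X$ splits into at most seven layers: the positive literals $u_p$, the other positive literals, the negative literals, the first, second, and third occurrences of the clauses, and the vertices $e_b$. The active pairs are the linked groups and the pairs formed by a group $X$ and a layer of $R_X$. They are completely joined, and the total weight is $\Oh(q)$.

\proofparagraph{Correctness.}
Two active edges conflict exactly if they join an agent of some group $X$ to the two ends of a non-edge listed for $X$. Partition the active edges into sets of three kinds:
\begin{enumerate}
\item the edges from one agent to the two literals of one variable;
\item the edges from one agent to the occurrences of one basic clause;
\item the edges $ab$, $ae_b$, and $be_a$, for agents $a,b$ in linked groups.
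\end{enumerate}
A conflict-free set has weight at most $2$ in a set of the first two kinds. In a set of the third kind it has weight at most $4$, attained only by $\{ab\}$ and by $\{ae_b,be_a\}$. Let $\mu^*$ be the sum of these bounds. We show that a solution exists if and only if $\mu=\mu^*$.

$(\Rightarrow)$ Join each agent to its true literals and to one true occurrence per basic clause. For linked agents $a,b$, take $ab$ if their common port value is true, and $ae_b,be_a$ otherwise. This set is conflict-free and has weight $\mu^*$.

$(\Leftarrow)$ Suppose all bounds are attained. Then each agent selects one literal per variable, and this assignment satisfies all basic clauses and table clauses. If $ab$ is chosen, both agents set their port to true. Otherwise $ae_b$ and $be_a$ are chosen, and both set it to false.

It remains to apply Lemma~\ref{lem:layers}, to remove the weights, and to choose the $k$ that corresponds to strong weight $\kappa+\mu^*$.
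\end{proof}

\subsection{No Weak Edges}

When $k=0$ and $c$ is fixed, vertex lists can be simulated at linear cost. We use the equality gadget from~\cite[Figure~1]{BGKS}.

\begin{lemma}\label{lem:lists}
\VL{} with $k=0$ on $n$ vertices reduces to \MSTC{} with $k=0$ and the same $c$ on $\Oh(c^2n)$ vertices.
\end{lemma}

\begin{proof}
After adding an isolated vertex with an empty list, every color is missing from some list. Add a vertex $o$. For each vertex $v$ and each color $\gamma\notin\Lambda(v)$, take a new copy of $K_{c,c}$ and replace one of its edges $st$ by $os$ and $tv$. For each $\gamma$, turn the vertices $s$ belonging to $\gamma$ into a clique $Q_\gamma$.

$(\Rightarrow)$ Extend a labeling that respects the lists as follows. Color each $K_{c,c}$ properly with $st$ in color $\gamma$. Give color $\gamma$ to $os$, to $tv$, and to all edges inside $Q_\gamma$. No two conflicting edges have the same color.

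$(\Leftarrow)$ Edges from $o$ to different cliques conflict. As there are $c$ cliques, we may rename the colors so that all edges from $o$ to $Q_\gamma$ have color $\gamma$. Ignore the edges inside the cliques. Every gadget vertex then has $c$ pairwise conflicting edges and sees each color once. Counting the edges of color $\gamma$ on the two sides of the gadget shows that $tv$ has color $\gamma$. This edge conflicts with every original edge at $v$.
\end{proof}

\begin{theorem}\label{thm:kzero}
For every fixed $c\ge5$, \textsc{3-SAT} reduces to \MSTC{} with $c$ strong colors and $k=0$ on $\Oh(\sqrt{N\log N})$ vertices.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:matrix} and~\ref{lem:lists}, it suffices to express \MS{} with $\Oh(q)$ vertices and lists contained in $[5]$.

\proofparagraph{The Circuit Gadget.}
The textbook reduction to \textsc{3-Coloring} turns $\Phi$ into a graph with $\Oh(q)$ vertices and edges and with lists contained in $[3]$. Each input is a vertex with list $[3]$. In every proper list coloring of the vertices, the inputs get colors $1$ (true) or $2$ (false), and exactly the accepted input vectors occur.

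Replace each edge by three paths with three inner vertices, one for each $\gamma\in[3]$. The inner lists are $\{\gamma,\gamma+1\}$, $\{\gamma+1,\gamma+2\}$, $\{\gamma+2,\gamma\}$, modulo $3$. Such a path can be colored unless both ends have color $\gamma$. Attach to each $y$-input two leaves with lists $\{1\}$ and $\{2\}$. Finally, add an isolated edge $dd'$ whose ends have empty lists. The resulting graph $H$ is bipartite, and its inputs are pairwise non-adjacent.

For a vector $y$, obtain $H_y$ by deleting $d$, $d'$, and, at each $y$-input, the leaf that forbids its value in $y$. The list colorings of $H_y$ induce exactly the vectors $x$ with $\Phi(x,y)=1$.

\proofparagraph{The Graph.}
Take two disjoint copies of the complement of $H$, and add colors $4$ and $5$ to all lists. Let $a_1,\dots,a_q$ and $b_1,\dots,b_q$ be the $x$-inputs of the two copies. Add \emph{cross edges} from $a_i$ to all vertices of $H_{y^i}$ in the second copy, and from $b_j$ to all vertices of $H_{\tilde y^j}$ in the first copy. In particular, all edges $a_ib_j$ are present.

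\proofparagraph{Correctness.}
$(\Rightarrow)$ Given a feasible matrix, color $a_ib_j$ according to its entry $(i,j)$. Color the remaining cross edges at $a_i$ by a list coloring of $H_{y^i}$ that extends row $i$, and proceed likewise at $b_j$. Conflicting cross edges at these vertices get different colors. At every other vertex, the cross neighbors form a clique. Inside each copy, use color $4$ for edges within a side of the bipartition of $H$ and color $5$ for edges between the sides. The neighbors of a vertex in either color lie in one side, which is a clique.

$(\Leftarrow)$ Let $v\notin\{d,d'\}$ be a vertex of either copy. The edges $vd$ and $vd'$ conflict, so they use both colors $4$ and $5$. They also conflict with all cross edges at $v$. Hence cross edges have colors in $[3]$. The cross edges at $a_i$ thus give a list coloring of $H_{y^i}$, and those at $b_j$ give one of $H_{\tilde y^j}$. The colors of the edges $a_ib_j$ form a feasible matrix.
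\end{proof}

\subsection{Vertex Lists on Bipartite Graphs}

\begin{theorem}\label{thm:bip}
\textsc{3-SAT} reduces to \VL{} with $k=0$ on bipartite graphs with $\Oh(\sqrt N)$ vertices.
\end{theorem}

\begin{proof}
We build a sparse instance and then identify vertices.

\proofparagraph{The Sparse Instance.}
For each variable take a cycle $v_0,\dots,v_7$ with private colors $\gamma_0,\dots,\gamma_7$ and lists $\Lambda(v_i)=\{\gamma_{i-1},\gamma_i,\gamma_{i+1}\}$, with indices modulo $8$. The cycle has exactly two colorings. Either every edge $v_iv_{i+1}$ has color $\gamma_i$ (true), or every such edge has color $\gamma_{i+1}$ (false). The color left free at $v_i$ is $\gamma_{i+1}$ or $\gamma_{i-1}$, respectively.

Give each occurrence of the variable its own vertex $v_i$ with $i$ even. For each clause, add a vertex adjacent to its three occurrences. Put $\gamma_{i+1}$ in its list for a positive occurrence at $v_i$, and $\gamma_{i-1}$ for a negative one. Add two further private colors to the lists of the clause vertex and its three neighbors. The three edges can be colored if and only if one of the literals is true. Call this bipartite graph $G_0$.

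\proofparagraph{Compression.}
Let $G^+$ join any two vertices whose lists intersect. It contains $G_0$ and has bounded degree. We compute a proper vertex coloring $h$ of $G^+$ with $\Oh(\sqrt N)$ values in which every pair of values appears on at most one edge, that is, a harmonious coloring~\cite{LM87}. Proceed greedily. For the next vertex, avoid the values used $\lceil\sqrt N\rceil$ times, the values within distance two, and the values that already share an edge with the value of a neighbor. Only $\Oh(\sqrt N)$ values are excluded. By doubling the number of values, we may assume that the two sides of $G_0$ use different ones.

Identify vertices of $G_0$ with equal value and unite their lists. The result is bipartite and has no parallel edges. Suppose a color lies in both new lists at the ends of an edge $uv$. Then it was in the lists of some $u',v'$ with $h(u')=h(u)$ and $h(v')=h(v)$. Thus $u'v'$ is an edge of $G^+$, and so $u'v'=uv$. Hence no edge gains a color. Identified vertices had disjoint lists, so edges that become incident have no common color. The two instances are equivalent.
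\end{proof}

The three reductions have the following consequence.

\begin{corollary}
Assume SH and let $\eps>0$. None of the following problems can be solved in $2^{\Oh(n^{2-\eps})}$ time:
\begin{enumerate}
\item[a)] \MSTC{} for any fixed $c\ge1$, and in particular STC;
\item[b)] \MSTC{} with $k=0$ for any fixed $c\ge5$;
\item[c)] \EC{} with vertex lists on bipartite graphs.
\end{enumerate}
\end{corollary}

\section{An Algorithm for Triangle-Free Graphs}\label{sec:alg}

Let $\eps_0=10^{-7}$; we do not optimize this constant. The algorithm rests on the following decomposition.

\begin{theorem}\label{thm:dec}
The edges of every $c$-edge-colorable graph on $n$ vertices can be partitioned into $\Oh(n^{1-\eps_0})$ bipartite graphs whose maximum degrees sum to at most $c$.
\end{theorem}

\begin{theorem}\label{thm:alg}
The maximum number of edges of a $c$-edge-colorable subgraph of a given graph can be computed in $2^{\Oh(n^{2-\eps_0}\log n)}$ time. In particular, \MSTC{} on triangle-free graphs and \EC{} on all graphs can be solved in this time.
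\end{theorem}

\begin{proof}
Let $t=\Oh(n^{1-\eps_0})$ be the bound of Theorem~\ref{thm:dec}. Enumerate $t$ bipartitions of $V$ and numbers $c_1,\dots,c_t\le n$ with sum at most $c$. We assign as many edges as possible to bipartitions that they cross, so that the edges assigned to the $j$th one have maximum degree at most $c_j$. To this end, process the edges in order and store all reachable $n\times t$ tables of degrees. There are at most $n^{nt}$ tables, and each determines the number of assigned edges. By K\H{o}nig's theorem, every such assignment gives a $c$-edge-colorable subgraph. By Theorem~\ref{thm:dec}, an optimal subgraph arises in this way.
\end{proof}

The rest of this section proves Theorem~\ref{thm:dec}. This is an existence statement, so we may use a given coloring freely. We group the vertices into few parts and remember only how many edges each color has between any two parts. After setting few colors aside, we make these numbers equal within large batches of colors. We then realize each batch as a regular bipartite graph. Passing to parts and back is in the spirit of Hilton's amalgamations~\cite{Hil84}, and regular bipartite graphs play the same role as in~\cite{FJ18}.

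\subsection{Preparing the Graph}

The conclusion of Theorem~\ref{thm:dec} passes to subgraphs, and by Vizing's theorem we may assume $c\le n$. Add $3n$ vertices, and extend the color classes one after another to edge-disjoint perfect matchings by adding edges. For each color, first match the uncovered old vertices greedily to new ones; fewer than $2n$ choices are excluded each time. An even number of at least $2n$ new vertices remain, each of degree less than $n$. By Dirac's theorem, they can be matched along non-edges.

After renaming $n$, we may thus assume that $G$ is a union of $c$ disjoint perfect matchings. We also assume that $n$ is large and $c\ge n^{1-\eps_0}$, since otherwise the matchings themselves form the required partition. Set
\[
z=n^{1/2000},\qquad g=\lceil n/z^{65}\rceil .
\]
All implied constants below are absolute.

We will partition $V$ into \emph{parts} of two kinds, \emph{classes} and \emph{singletons}. A \emph{type} is an unordered pair of parts, possibly equal. Let $w_\tau$ be the number of edges of type $\tau$, and let $d_\tau(v)$ be the number of those at $v$. A \emph{profile} is a multigraph on the parts in which each part $U$ has degree $|U|$, with loops counted twice. We identify it with its vector of multiplicities, indexed by types. Contracting the parts turns every perfect matching into a profile.

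\begin{lemma}\label{lem:clean}
One can delete $\Oh(n/z^3)$ of the matchings and partition $V$ into at most $z^{10}$ parts, at most $z$ of them classes, so that the remaining graph has the following properties.
\begin{enumerate}
\item[a)] Each class has at least $z^7$ vertices, and any two of them have at least $n/(2z)$ common neighbors.
\item[b)] For every type $\tau$, either $w_\tau=0$ or $w_\tau\ge z^7g$. Moreover, $d_\tau(v)\le w_\tau/z^7$ for every vertex $v$ in a class.
\item[c)] There are profiles $y_1,\dots,y_r$ with $w=g(y_1+\dots+y_r)$ and $y_j(\tau)=w_\tau/(rg)\pm4z^2$ for all $j$ and $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
\proofparagraph{Finding the Classes.}
We use dependent random choice~\cite{FS11}. Let $R$ be the set of vertices not yet in a class. Choose $2000$ vertices of $G$ independently and uniformly, and let $X$ be their common neighborhood in $R$. Then $\mathbb E|X|=|R|(c/n)^{2000}\ge|R|z^{-0.8}$. A pair with fewer than $n/z$ common neighbors lies in $X$ with probability at most $z^{-2000}=1/n$. To make this negligible, take $4000$ vertices instead: the first bound still holds, since $n^{-4000\eps_0}=z^{-0.8}$, and the second probability becomes at most $n^{-2}$.

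Delete one vertex from each such pair in $X$. For some outcome, at least $|R|(z^{-0.8}-1/n)\ge|R|z^{-0.8}/2$ vertices remain, and they form the next class. At most $2z^{0.8}\ln n+1\le z$ classes exhaust $V$.

\proofparagraph{Divisibility.}
Suppose there are at most $z^{10}$ parts, and let $s=\lceil z^{21}\rceil$. We claim that $w/g$ becomes a sum of profiles after deleting fewer than $2s^2g$ matchings. Equal subset sums are used similarly in~\cite{ES92,ES06}.

Any $2s^2g$ matchings have at least $(2sg)^s$ subsets of size $s$. The sum of the profiles of such a subset takes at most $(n^2)^{z^{20}}<2^s$ values. So more than $(sg)^s$ subsets have the same sum, and $g$ of them form a sunflower. Removing the common intersection leaves $g$ disjoint nonempty sets of matchings with equal sums. Together they contribute $g$ times a sum of profiles. Keep these matchings and repeat with the others. When fewer than $2s^2g$ are left, delete them.

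\proofparagraph{Cleaning.}
As long as possible, apply the first applicable rule.
\begin{enumerate}
\item If a class has fewer than $z^7$ vertices, split it into singletons.
\item If $d_\tau(v)>w_\tau/z^7$ for a type $\tau$ between classes, make $v$ a singleton.
\item If $0<w_\tau<z^7g$, delete all matchings that contain an edge of type $\tau$.
\item If $w/g$ is not a sum of profiles, make it one as described above.
\end{enumerate}
A class keeps its name when it shrinks, so an existing type never gains edges. Rule~2 multiplies $w_\tau$ by less than $1-z^{-7}$. It is therefore applied $\Oh(z^9\log n)$ times in total. Rule~1 creates at most $z^8$ singletons. Hence at most $z^{10}$ parts and $z^{20}$ types ever exist.

Rule~3 is applied at most once per type, and Rule~4 never twice in a row. Thus $\Oh(z^{20}s^2g)=\Oh(n/z^3)$ matchings are deleted. This gives a) and b). For types involving a singleton, the degree bound in b) follows from $d_\tau(v)\le1$.

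\proofparagraph{Balancing.}
Let $\hat y$ denote the restriction of a vector $y$ to the types between classes. Among all representations $w/g=\sum_jy_j$ by profiles, choose one that minimizes $\sum_j\|\hat y_j\|_2^2$. It suffices to show that $d=y_j-y_{j'}$ satisfies $|d(\tau)|\le4z^2$ for all $j,j',\tau$. If $\tau$ involves a singleton, then $|d(\tau)|\le1$. So let $\tau$ be a type between classes with $d(\tau)\ne0$.

View the positive entries of $d$ as red edges and the negative entries as blue edges. Red and blue degrees agree at every part, so an edge of type $\tau$ lies on a closed alternating trail. A shortest such trail leaves each part at most once in each color, since otherwise it splits in two. Its signed vector $f$ thus has $\|\hat f\|_1\le2z$. Both $y_j-f$ and $y_{j'}+f$ are profiles, so minimality gives $\langle\hat d,\hat f\rangle\le\|\hat f\|_2^2\le4z^2$. Since the signs of $f$ agree with those of $d$, the left side is at least $|d(\tau)|$.
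\end{proof}

From now on, $G$ is the remaining graph. It is regular of degree $D=rg$, where $z^{64}\le r\le z^{65}$. By b), no edge joins two singletons. We will partition $G$ into $r$ bipartite $g$-regular spanning subgraphs. Together with the deleted matchings, these prove Theorem~\ref{thm:dec}.

\subsection{Choosing the Bipartitions}

Orient each profile $y_j$ as follows. Direct parallel edges in opposite pairs as long as possible. Orient the remaining edges so that indegree and outdegree differ by at most one at each part. Then $U$ has outdegree $o_j(U)=|U|/2\pm1/2$.

Independently for each \emph{index} $j\in[r]$ and each part $U$, choose a uniformly random subset of $U$ of size $o_j(U)$. Let $P_j$ be the union of these subsets. The $j$th bipartite graph will run between $P_j$ and $V\setminus P_j$. Two vertices \emph{agree on $j$} if they are on the same side.

A \emph{slot} is a triple $\alpha=(j,U,U')$ such that the oriented $y_j$ has at least one arc from $U$ to $U'$. It has index $j$ and type $\tau=\{U,U'\}$. Its \emph{quota} $m_\alpha$ is $g$ times the number of these arcs, and its \emph{share} is $a_\alpha=m_\alpha/w_\tau$. The shares of each nonempty type sum to $1$. By Lemma~\ref{lem:clean}, the shares of one type and one index sum to at most
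\begin{equation}\label{eq:share}
1/r+4z^2g/w_\tau=\Oh(z^{-5}).
\end{equation}
Let $E_\alpha$ be the set of edges between $U\cap P_j$ and $U'\setminus P_j$. Put $p_\tau=1/4$ if $\tau$ joins two distinct classes, and $p_\tau=1/2$ otherwise.

A type between classes is \emph{large} if $w_\tau\ge z^3D$. By Lemma~\ref{lem:clean}~c), a large type has a slot for each index and each direction, and each of these has share at least $1/(3r)$. By b), at most $n/z^3+z^{10}$ edges at a vertex in a class have a type that is not large.

A \emph{rectangle} is a tuple $(u,u',j,j')$ of two distinct vertices of one class and two distinct indices on which they agree. A \emph{pivot} for it is a common neighbor $v$ that disagrees with $u$ on both indices and for which $uv$ has a large type.

\begin{lemma}\label{lem:random}
The sets $P_j$ can be chosen so that the following statements hold.
\begin{enumerate}
\item[a)] For each edge $e$ of type $\tau$, we have $\sum_{\alpha:\,e\in E_\alpha}a_\alpha=p_\tau\pm\Oh(z^{-2})$.
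\item[b)] Any two vertices of a class agree on at least $r/3$ indices.
\item[c)] For slots $\alpha,\beta$ of type $\tau$, we have $|E_\alpha|=(p_\tau\pm z^{-2})w_\tau$. If their indices differ, then $|E_\alpha\cap E_\beta|\ge w_\tau/20$.
\item[d)] For a slot $\alpha=(j,U,U')$ of a type $\tau$ between classes, each vertex $v$ of $U\cap P_j$ or $U'\setminus P_j$ has $d_\tau(v)/2\pm n^{2/3}$ edges in $E_\alpha$.
\item[e)] For each class $U$ and any prescribed sides for at most three indices, at least $|U|/9$ vertices of $U$ lie on these sides.
\item[f)] Each rectangle has at least $n/(20z)$ pivots.
\end{enumerate}
\end{lemma}

\begin{proof}
There are polynomially many events, so it suffices that each fails with probability $e^{-\Omega(z)}$. An edge of type $\tau$ lies in $E_\alpha$, for a given slot of that type, with probability $p_\tau\pm\Oh(z^{-7})$. Two vertices of a class agree on a given index with probability $1/2\pm\Oh(z^{-7})$. Different indices are independent, so a) and b) follow from~\eqref{eq:mcd} and~\eqref{eq:share}.

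Every other event involves at most three indices. For these indices, choose the sides of the vertices in classes by independent fair coins instead. The true distribution is obtained by conditioning on at most $3z$ independent binomial variables taking a most likely value. This increases probabilities by a factor of at most $(n+1)^{3z}$.

Under the coins, $\mathbb E|E_\alpha|=p_\tau w_\tau$ and $\mathbb E|E_\alpha\cap E_\beta|=p_\tau^2w_\tau$. A coin of $v$ changes these counts by at most $d_\tau(v)$, and $\sum_vd_\tau(v)^2\le2w_\tau^2/z^7$ over the vertices in classes. So c) fails with probability $e^{-\Omega(z^3)}$ by~\eqref{eq:mcd}. Given the sides of the named vertices, the counts in d), e), and f) are binomial. Their means are $d_\tau(v)/2$, at least $|U|/8\ge z^7/8$, and at least $n/(12z)$. The same failure bound therefore holds for them.
\end{proof}

Fix such sets $P_j$. An \emph{assignment} consists of rational numbers $x(e,\alpha)\ge0$, for $e\in E_\alpha$, that sum to $1$ for each edge $e$. It \emph{meets the quotas} if $\sum_ex(e,\alpha)=m_\alpha$ for every slot. For each index $j$, an edge lies in at most one set $E_\alpha$, so we also write $x(e,j)$. The \emph{error} of $x$ is the matrix
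\[
\delta(v,j)=\sum_{e\ni v}x(e,j)-g .
\]
Our goal is an integral assignment with zero error.

The rows of $\delta$ sum to zero because $D=rg$. If $x$ meets the quotas, then column $j$ also sums to zero over $U\cap P_j$ for each part $U$, because the slots of index $j$ leaving $U$ have total quota $g\,o_j(U)$. The same holds over $U\setminus P_j$. We call a matrix with these zero sums \emph{balanced}. A balanced matrix vanishes at singletons.

For vertices $u,u'$ of a class that agree on $j$, let $[u,u';j]$ be the unit matrix at $(u,j)$ minus the unit matrix at $(u',j)$. We identify a rectangle with the matrix $[u,u';j]+[u',u;j']$. A \emph{swap} at a pivot $v$ moves an amount $\lambda$ of $uv$ from $j$ to $j'$, and the same amount of $u'v$ from $j'$ to $j$. This preserves the total of every slot and subtracts $\lambda$ times the rectangle from the error.

\begin{lemma}\label{lem:rect}
Let $K\ge z$. Every balanced integer matrix with entries in $[-K,K]$ is a sum of rectangles in which each position $(v,j)$ is used $\Oh(K)$ times.
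\end{lemma}

\begin{proof}
Consider one class $U$. By the column conditions, its rows of the matrix $\delta$ are a sum of terms $[u,u';j]$ in which position $(v,j)$ is used $|\delta(v,j)|$ times. View each term as an arc from $u$ to $u'$ with label $j$. By the row conditions, the arcs split into simple directed cycles. A cycle of length two is a rectangle.

Triangulate each longer cycle in zigzag fashion, so that each vertex is on at most two of its diagonals. Label each diagonal independently with a uniformly random index on which its ends agree. The cycle is the sum of its directed triangles, since each diagonal is traversed once in each direction. A vertex is on $\Oh(rK)$ diagonals in total. By Lemma~\ref{lem:random}~b), each gets a given label with probability at most $3/r$. By the Chernoff bound, we can fix the labels so that each position occurs in $\Oh(K)$ triangle sides. Each label then occurs in $\Oh(K|U|)$ triangles.

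Consider a triangle $\sum_{i}[u_i,u_{i+1};j_i]$, with $i$ taken modulo $3$. Choose $v\in U$ uniformly among the vertices that agree with $u_i$ on $j_i$ for all $i$. These requirements are consistent even if labels coincide, because any two sides share a vertex. The triangle equals
\[
\sum_i\bigl([u_i,v;j_i]+[v,u_i;j_{i-1}]\bigr),
\]
and each summand is a rectangle or zero. By Lemma~\ref{lem:random}~e), a given $v$ is chosen with probability at most $9/|U|$. With independent choices for all triangles, the Chernoff bound gives an outcome in which each position is used $\Oh(K)$ further times.
\end{proof}

\subsection{Assigning the Edges}

\begin{lemma}\label{lem:frac}
There is an assignment that meets the quotas, has zero error, and satisfies $x(e,\alpha)\ge a_\alpha$ for all $e\in E_\alpha$.
\end{lemma}

\begin{proof}
Distribute each edge $e$ over the slots with $e\in E_\alpha$ in proportion to their shares. By Lemma~\ref{lem:random}~a),
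\begin{equation}\label{eq:x}
x(e,\alpha)=(1\pm\Oh(z^{-2}))\,a_\alpha/p_\tau .
\end{equation}
By c), slot $\alpha$ receives $(1\pm\Oh(z^{-2}))m_\alpha$ in total.

\proofparagraph{Meeting the Quotas.}
Within each type, pair the surpluses with the deficits. Route each amount that must go from $\alpha$ to $\alpha'$ through the slots $\beta$ of that type whose index differs from both, in proportion to $a_\beta$. By~\eqref{eq:share}, these slots have total share at least $1/2$. The total surplus is $\Oh(z^{-2})w_\tau$, so every slot $\beta$ sends and receives $\Oh(z^{-2})m_\beta$.

Carry out a transfer between $\alpha$ and $\beta$ evenly on the edges of $E_\alpha\cap E_\beta$. There are at least $w_\tau/20$ such edges. Each $x(e,\alpha)$ thus changes by $\Oh(z^{-2})a_\alpha$, and~\eqref{eq:x} still holds.

\proofparagraph{Bounding the Error.}
Fix a vertex $v$ in a class, an index $j$, and a nonempty type $\tau$ between the class of $v$ and some class. The side of $v$ determines the only slot $\alpha$ of this type and index that can contain edges at $v$. Put $a_\alpha=0$ if that slot does not exist. By Lemma~\ref{lem:clean}~c) and the choice of the orientation,
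\[
a_\alpha/(2p_\tau)=1/r\pm\Oh(z^2g/w_\tau).
\]
By~\eqref{eq:x}, Lemma~\ref{lem:random}~d), and $d_\tau(v)\le w_\tau/z^7$, this type contributes
\[
(1\pm\Oh(z^{-2}))\,d_\tau(v)/r\pm\Oh(g/z^5+n^{2/3})
\]
to $\sum_{e\ni v}x(e,j)$. There are at most $z$ such types, and at most $z^{10}$ edges from $v$ to singletons. Since $D/r=g$, we get $|\delta(v,j)|=\Oh(g/z^2)$.

\proofparagraph{Removing the Error.}
Clear denominators and apply Lemma~\ref{lem:rect}. This writes $\delta$ as a nonnegative combination of rectangles, with total coefficient $\Oh(g/z^2)$ at each position. Subtract each rectangle by swaps spread evenly over its at least $n/(20z)$ pivots. A value $x(uv,j)$ is affected only by rectangles that use $(u,j)$ or $(v,j)$. It therefore changes by $\Oh(g/(zn))=\Oh(1/(zr))$. Only large types are affected, and their shares are at least $1/(3r)$. So in the end $x(e,\alpha)=(1\pm\Oh(1/z))a_\alpha/p_\tau\ge a_\alpha$.
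\end{proof}

\begin{lemma}\label{lem:int}
There is an integral assignment with zero error.
\end{lemma}

\begin{proof}
We round the assignment $x$ of Lemma~\ref{lem:frac} and then repair the result.

\proofparagraph{Rounding.}
Cut the $D$ perfect matchings of $G$ into at most $n^{3/2}$ \emph{pieces} of at most $\sqrt n$ edges each. For one piece, consider all assignments of its edges in which each slot receives between the floor and the ceiling of what it receives from this piece under $x$. These constraints define a bipartite flow polytope, which is integral. So there is a random integral assignment of this kind with expectation $x$. Choose one independently for each piece. Edges with a common endpoint lie in different pieces and are thus independent.

Each of the following polynomially many events fails with probability $n^{-\omega(1)}$.
\begin{enumerate}
\item[(i)] Slot $\alpha$ receives $m_\alpha\pm n^{3/4}\ln n$ edges. This follows from~\eqref{eq:mcd}, since each piece changes the count by at most one.
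\item[(ii)] The error at $(v,j)$ is at most $n^{3/4}$ in absolute value. Here the degree is a sum of at most $n$ independent indicators.
\item[(iii)] For slots $\alpha,\beta$ of equal type and different indices, at least $g/40$ edges of $E_\beta$ are assigned to $\alpha$. The mean is at least $a_\alpha w_\tau/20\ge g/20$ and each piece contributes at most $\sqrt n$, so the Chernoff bound applies.
\item[(iv)] A rectangle $(u,u',j,j')$ has at least $n^{0.93}$ pivots $v$ for which $uv$ is assigned to $j$ and $u'v$ to $j'$. The mean is at least $n/(180zr^2)=\Omega(n^{0.9345})$. At most $2n$ pieces matter and each changes the count by at most two, so~\eqref{eq:mcd} applies.
\end{enumerate}
Fix an outcome in which all these events hold.

\proofparagraph{Meeting the Quotas.}
There are at most $rz^{20}\le z^{85}$ slots. By (i), their total surplus is at most $n^{0.8}/2$. Move each unit of surplus to a deficient slot of the same type, through a slot of that type whose index differs from both. This takes two reassignments. As $g/40>n^{0.8}$, property (iii) always provides edges that have not been moved before. Now the error is balanced, and its entries are at most $2n^{0.8}$ in absolute value.

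\proofparagraph{Removing the Error.}
By Lemma~\ref{lem:rect}, the error is a sum of rectangles in which each vertex occurs $\Oh(rn^{0.8})\le n^{0.84}$ times. In particular, there are at most $n^{1.84}$ rectangles. For each in turn, perform a swap with $\lambda=1$ at a pivot from (iv). We require that neither of its two edges has been moved before and that it has served as a pivot fewer than $n^{0.92}$ times.

At any time, at most $n^{0.8}+n^{0.84}+2\lceil n^{0.92}\rceil$ edges at a vertex have been moved. At most $n^{1.84}/n^{0.92}=n^{0.92}$ vertices have reached the limit. So $\Oh(n^{0.92})$ of the $n^{0.93}$ pivots are excluded, and a choice always exists. After all swaps, the error is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
In the assignment of Lemma~\ref{lem:int}, the edges with index $j$ form a $g$-regular bipartite graph between $P_j$ and $V\setminus P_j$. Together with the matchings deleted in Lemma~\ref{lem:clean}, we obtain $r+\Oh(n/z^3)=\Oh(n^{1-\eps_0})$ bipartite graphs whose degrees sum to $c$.
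\end{proof}

\section{Conclusion}

Under SH, either triangles or vertex lists suffice to make the exponent $2$ optimal. Without both, the exponent can be lowered unconditionally.

Some cases remain open. For $k=0$ and $c\le2$, \MSTC{} asks for a proper coloring of the conflict graph with at most two colors and is polynomial-time solvable. Theorem~\ref{thm:kzero} covers $c\ge5$. We have not settled $k=0$ for $c\in\{3,4\}$.

For \EC, our saving in the exponent is tiny, and we do not know whether time $2^{\Oh(n)}$ or $2^{n^{1+o(1)}}$ is possible. Our proof uses that the degree is close to $n$, so that few classes with large common neighborhoods cover the graph. A version of the argument for sparser graphs seems to be the natural next step.

\end{document}
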